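# A short proof of sharp multi-bubble stability for the fractional Hardy–Sobolev equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Sarkar proved that, for $2s<N<6s-2t$, the Euler–Lagrange deficit of the fractional Hardy–Sobolev inequality controls linearly both the distance to a sum of bubbles and the interactions between the bubbles. We obtain both estimates from one short blow-up argument. It needs no cutoff functions, commutator estimates, nearest-point projection, orthogonality conditions or spectral gap inequality.

## 1. Introduction

Let $0<s<1$ and $0<t<2s$, and let $N$ be an integer with $2s<N<6s-2t$. Put
$$\gamma=\frac{N-2s}{2},\qquad q=\frac{N-t}{\gamma},\qquad p=q-1,\qquad q'=\frac qp,\qquad dm=\frac{dx}{|x|^t}.$$
The condition $N<6s-2t$ says exactly that $p>2$.

Let $H$ be the real Hilbert space $\dot H^s(\mathbb R^N)$, with norm $\|u\|=\|(-\Delta)^{s/2}u\|_{L^2(dx)}$. We write $L^r$ for $L^r(dm)$ and $\|\cdot\|_r$ for its norm. The Hardy–Sobolev inequality, with its best constant, reads $\mu_{s,t}\|u\|_q^2\le\|u\|^2$. With $f(u)=|u|^{p-1}u$, its Euler–Lagrange equation is
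$$(-\Delta)^su=|x|^{-t}f(u),\tag{1}$$
and the *deficit* of $u\in H$ is
$$\Gamma(u)=\sup_{\|\psi\|\le1}\Big|\langle u,\psi\rangle-\int f(u)\psi\,dm\Big|.$$

The inequality has a nonnegative extremal $V$ (see [MM, Theorem 3.1]), which we normalize to solve (1). Then $\|V\|^2=E:=\mu_{s,t}^{(N-t)/(2s-t)}$. The dilations $T_\lambda u=\lambda^\gamma u(\lambda\,\cdot)$ preserve $\|\cdot\|$, $\|\cdot\|_q$ and $\Gamma$. The solutions $V_\lambda=T_\lambda V$ are called *bubbles*.

**Theorem 1** ([CS, Theorem 1.4]). *For each integer $\nu\ge1$ there is $C=C(N,\nu,s,t)$ with the following property. If $u\in H$ satisfies*
$$u\ge0,\qquad(\nu-\tfrac12)E\le\|u\|^2\le(\nu+\tfrac12)E,\tag{2}$$
*then there are $\lambda_1,\dots,\lambda_\nu>0$ such that*
$$\Big\|u-\sum_{i=1}^\nu V_{\lambda_i}\Big\|\le C\,\Gamma(u),\qquad \langle V_{\lambda_i},V_{\lambda_j}\rangle=\int V_{\lambda_i}^pV_{\lambda_j}\,dm\le C\,\Gamma(u)\quad(i\ne j).$$
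*The first estimate is sharp: it becomes false if its left side is raised to any power in $(0,1)$.*

### Previous work

For the Sobolev inequality, the qualitative statement is due to Struwe [St]. Sharp rates were found by Ciraolo, Figalli and Maggi [CFM] for one bubble, by Figalli and Glaudo [FG] for several bubbles in low dimensions, and by Deng, Sun and Wei [DSW] in high dimensions. Wei and Wu [WW] treated the local Caffarelli–Kohn–Nirenberg inequality. Aryan [Ar] and Chen, Kim and Wei [CKW] treated the fractional Sobolev inequality. For (1), the qualitative statement and the case $\nu=1$ are in [CS0].

The only earlier proof of Theorem 1 that I know is that of [CS], which follows the scheme of [FG]. It needs:

- a nearest-point projection onto sums of bubbles with free coefficients;
- logarithmic cutoffs, and a weighted Kenig–Ponce–Vega commutator estimate proved by Littlewood–Paley theory;
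- a multi-bubble spectral gap inequality;
- two-sided estimates of two-bubble integrals;
- a localized induction controlling the coefficients and the interactions.

For $t=0$, the spectral gap inequality is proved more simply in [CKW], by blow-up. That work still uses a nearest-point projection, two-bubble integrals and a commutator estimate.

### What is new

The contribution of this paper is the proof. We count the interaction of the bubbles as part of the error $\varepsilon$, divide the equation by $\varepsilon$, and take a pointwise limit at the scale of each bubble. If $\Gamma(u)=o(\varepsilon)$, the limit equation shows both that the interaction is $o(\varepsilon)$ and that the remainder can be removed by adjusting the scales. So the approximation was far from optimal.

This argument (Lemma 4), together with the elementary Lemma 3, replaces all five items above. It also gives the local theorem for sign-changing functions [CS, Theorem 1.3].

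No result of [CS] or [CS0] is used; in particular, we prove the qualitative statement too. Beyond textbook facts, the input is the description of a *single* bubble by Musina and Nazarov [MN], on which [CS] also relies. That description is stated for $N\ge2$, whereas Theorem 1 allows $N=1$. The appendix supplies the one-dimensional case and is not otherwise needed.

Some ingredients are borrowed. Starting from the most concentrated bubble, and treating flatter bubbles as constants, comes from [FG] and [CS]. Distances that include ratios of scales are used by Jendrej and Lawrie [JL]. Improving an approximation by absorbing a linearized limit into its parameters is classical in geometric analysis [AA].

## 2. Preliminaries

**Proposition 2** (one bubble; [MN, Theorems 1.1 and 1.2] for $N\ge2$, the appendix for $N=1$).

- **(B1)** *$V$ is radial, positive and continuous, and $V\le C\min(1,|x|^{-2\gamma})$.*
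- **(B2)** *Every nonzero nonnegative solution of (1) in $H$ is a bubble.*
- **(B3)** *The derivative $Z=\partial_\lambda V_\lambda|_{\lambda=1}$ exists in $H$. Its multiples are exactly the solutions $\phi\in H$ of*
$$\langle\phi,\psi\rangle=p\int V^{p-1}\phi\psi\,dm\qquad\text{for all }\psi\in H.$$

In Sections 2–5 we assume, after a dilation, that $V(0)=1$. Constants $C$ there depend only on $N,\nu,s,t$.

We use three standard facts about weak convergence.

- **(W1)** The $T_\lambda$ form a strongly continuous unitary group on $H$, and $T_\lambda w\rightharpoonup0$ as $|\log\lambda|\to\infty$. (Check this when $\hat w\in C_c^\infty(\mathbb R^N\setminus\{0\})$.) In particular, $w_k\rightharpoonup0$ and $\tau_k\to\tau\in(0,\infty)$ imply $T_{\tau_k}w_k\rightharpoonup0$.
- **(W2)** By Rellich's theorem, a bounded sequence in $H$ has a subsequence converging weakly, a.e., and in $L^q_{\rm loc}(\mathbb R^N\setminus\{0\})$. A bounded sequence in $L^r$, $1<r<\infty$, that converges a.e. converges weakly to the same limit.
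- **(W3)** If $w_k\rightharpoonup0$ in $H$, then $\int V^{p-1}w_k^2\,dm\to0$. Indeed, $w_k^2\rightharpoonup0$ in $L^{q/2}$ by (W2), and $V^{p-1}$ lies in the dual space.

For $u\in H$ and $\Lambda=(\lambda_1,\dots,\lambda_\nu)\in(0,\infty)^\nu$, write
$$T_i=T_{\lambda_i},\qquad V_i=V_{\lambda_i},\qquad\sigma=\sum_iV_i,\qquad\rho=u-\sigma,\qquad Q=\max_{i\ne j}\,\min\Big(\frac{\lambda_i}{\lambda_j},\frac{\lambda_j}{\lambda_i}\Big)^{\gamma},$$
with $Q=0$ if there are fewer than two bubbles. Define
$$e(u,\Lambda)=\|\rho\|+Q,\qquad d(u)=\inf_\Lambda e(u,\Lambda).$$
Our aim is the bound $d(u)\le C\Gamma(u)$. The hypothesis $p>2$ enters only through the next lemma.

**Lemma 3.**

1. *For $i\ne j$ we have $\|V_i^{p-1}V_j\|_{q'}\le CQ$, and hence $0\le\langle V_i,V_j\rangle=\int V_i^pV_j\,dm\le CQ$.*
2. *We have $V^{p-1}\in L^{q'}$ and $\int V^{p-1}Z\,dm\ne0$.*

*Proof.* The integral
$$\big\||x|^{-2\gamma}V_\lambda^{p-2}\big\|_{q'}^{q'}=\int\big(|x|^\gamma V_\lambda\big)^{(p-2)q'}\frac{dx}{|x|^N}$$
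does not depend on $\lambda$. It is finite because $p>2$ and $|x|^\gamma V\le C\min(|x|^\gamma,|x|^{-\gamma})$.

By (B1), $V_\lambda\le C\min(\lambda^\gamma,\lambda^{-\gamma}|x|^{-2\gamma})$, so $V_iV_j\le CQ|x|^{-2\gamma}$ pointwise. Multiplying by $V_i^{p-2}$ gives the first bound in part 1, and Hölder's inequality gives the second.

Likewise $V^{p-1}\le C|x|^{-2\gamma}V^{p-2}\in L^{q'}$. The function $y\mapsto y^p-pV^{p-1}y$ on $[0,\infty)$ is smallest at $y=V$. Hence
$$\int\big(V_\lambda^p-pV^{p-1}V_\lambda\big)\,dm=\lambda^{-\gamma}\int V^p\,dm-p\int V^{p-1}V_\lambda\,dm$$
is smallest at $\lambda=1$. Differentiating there gives $p\int V^{p-1}Z\,dm=-\gamma\int V^p\,dm<0$. ∎

Put $R=f(u)-\sum_iV_i^p$. Since each $V_i$ solves (1),
$$\Gamma(u)=\sup_{\|\psi\|\le1}\Big|\langle\rho,\psi\rangle-\int R\psi\,dm\Big|.\tag{3}$$
At each point, apply the mean value theorem to $f(u)-f(\sigma)$ and to $\sigma^p-(\max_iV_i)^p$. This gives
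$$|R|\le C\Big(\sum_iV_i^{p-1}|\rho|+|\rho|^p+\sum_{i\ne j}V_i^{p-1}V_j\Big).$$
By Hölder's inequality, Lemma 3 and (3),
$$\|R\|_{q'}+\Gamma(u)\le C\,e(u,\Lambda)\qquad\text{if }e(u,\Lambda)\le1.\tag{4}$$
Testing (3) with $\rho$ gives in the same way
$$\|\rho\|^2\le C\Big((\Gamma(u)+Q)\|\rho\|+\|\rho\|^q+\sum_i\int V^{p-1}(T_i^{-1}\rho)^2\,dm\Big).\tag{5}$$

## 3. The blow-up argument

**Lemma 4.** *Let $u_k\in H$ and $\Lambda_k\in(0,\infty)^\nu$. Suppose that $0<\varepsilon_k:=e(u_k,\Lambda_k)\to0$ and $\Gamma(u_k)=o(\varepsilon_k)$. Then, along a subsequence, there are $\Lambda_k'$ with $e(u_k,\Lambda_k')=o(\varepsilon_k)$.*

*Proof.* We drop the index $k$ and order the scales as $\lambda_1\ge\dots\ge\lambda_\nu$. Since $\|\rho\|\le\varepsilon$ and $Q\le\varepsilon$, along a subsequence
$$\varepsilon^{-1}T_i^{-1}\rho\to\phi_i\quad\text{weakly in $H$ and a.e.}\qquad(1\le i\le\nu),$$
$$\varepsilon^{-1}(\lambda_{i+1}/\lambda_i)^\gamma\to b_i\in[0,1]\qquad(1\le i<\nu).$$
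Set $b_0=b_\nu=0$.

**Step 1: for each $i\ge1$, $b_i=0$ and $\phi_i=c_iZ$ with $c_i\in\mathbb R$.**

By induction, assume $b_{i-1}=0$. After applying $T_i^{-1}$ to all functions, we may assume $\lambda_i=1$. At a fixed $x\ne0$, (B1) gives
$$
\begin{aligned}
V_j(x)&\le C\lambda_{i-1}^{-\gamma}|x|^{-2\gamma}=o(\varepsilon)&&\text{if }j<i,\\
V_j(x)&=\lambda_{i+1}^\gamma V(\lambda_{i+1}x)=\varepsilon b_i+o(\varepsilon)&&\text{if }j=i+1,\\
V_j(x)&\le C\lambda_j^\gamma\le C\varepsilon^2&&\text{if }j>i+1.
\end{aligned}
$$
Thus $(u-V)/\varepsilon\to\phi_i+b_i$ a.e. Since $f$ is differentiable and $p>1$,
$$\frac R\varepsilon=\frac{f(u)-f(V)}\varepsilon-\sum_{j\ne i}\frac{V_j^p}\varepsilon\longrightarrow pV^{p-1}(\phi_i+b_i)\quad\text{a.e.}$$
By (4), $R/\varepsilon$ is bounded in $L^{q'}$, so by (W2) it also converges weakly in $L^{q'}$. Dividing (3) by $\varepsilon$ and passing to the limit, we get
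$$\langle\phi_i,\psi\rangle-p\int V^{p-1}\phi_i\psi\,dm=p\,b_i\int V^{p-1}\psi\,dm\qquad\text{for all }\psi\in H.$$
For $\psi=Z$ the left side vanishes by (B3). So $b_i=0$ by part 2 of Lemma 3, and then $\phi_i=c_iZ$ by (B3).

**Step 2: adjusting the scales.**

Put $\lambda_i'=(1+\varepsilon c_i)\lambda_i$, and let primes mark the objects attached to $\Lambda'$. Step 1 gives $Q=o(\varepsilon)$, hence $Q'=o(\varepsilon)$. By the definition of $Z$,
$$\frac{\rho'}\varepsilon=\frac\rho\varepsilon-\sum_jc_jT_jZ+o(1)\quad\text{in }H.$$
In particular $\|\rho'\|=O(\varepsilon)$. By (W1), $T_i^{-1}T_jZ\rightharpoonup0$ for $j\ne i$. Therefore
$$\varepsilon^{-1}T_i^{-1}\rho'\rightharpoonup\phi_i-c_iZ=0.$$
The same holds with $T_i'$ in place of $T_i$, because $\lambda_i'/\lambda_i\to1$.

Now apply (5) to $\Lambda'$. Every term on the right is $o(\varepsilon^2)$, the integrals by (W3). Hence $\|\rho'\|+Q'=o(\varepsilon)$. ∎

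## 4. Qualitative compactness

The next lemma is Struwe's decomposition for (1), first proved in [CS0]. We give a short proof by the standard extraction of weak limits, as in [TF].

**Lemma 5.** *If the $u_k$ satisfy (2) and $\Gamma(u_k)\to0$, then $d(u_k)\to0$ along a subsequence.*

*Proof.* Let $A_j=\{2^j<|x|<2^{j+1}\}$. The fractional Sobolev inequality on $A_0$ [DPV], rescaled, gives
$$\|w1_{A_j}\|_q^2\le C\iint_{A_j\times A_j}\frac{|w(x)-w(y)|^2}{|x-y|^{N+2s}}\,dx\,dy+C\int_{A_j}\frac{w^2}{|x|^{2s}}\,dx.$$
Summed over $j\in\mathbb Z$, the right sides are at most $C\|w\|^2$, by the Gagliardo form of the norm and Hardy's inequality $\int|x|^{-2s}w^2\,dx\le C\|w\|^2$. Hence
$$\|w\|_q^q\le C\|w\|^2\,\sup_{\tau>0}\|(T_\tau^{-1}w)1_{A_0}\|_q^{q-2}.\tag{6}$$

Call an integer $n\ge0$ *admissible* if, along some subsequence, there are $\Lambda_k\in(0,\infty)^n$ with $Q\to0$ and $T_i^{-1}u_k\rightharpoonup V$ for $1\le i\le n$. Here the notation of Section 2 is used with $n$ bubbles. In this situation (W1) gives $T_i^{-1}\rho\rightharpoonup0$ for each $i$, and therefore
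$$\|u_k\|^2=nE+\|\rho\|^2+o(1).\tag{7}$$
Since $0$ is admissible, there is a largest admissible $n$. Fix it, together with its subsequence and scales.

Suppose $\|\rho\|_q\not\to0$. By (6) and (W2), along a further subsequence there are $\tau_k$ with $T_{\tau_k}^{-1}\rho\rightharpoonup w\ne0$. Since $T_i^{-1}\rho\rightharpoonup0$, (W1) forces $|\log(\tau_k/\lambda_i)|\to\infty$ for each $i$. It follows that $T_{\tau_k}^{-1}u_k\rightharpoonup w$, so $w\ge0$.

By (W2), $f(T_{\tau_k}^{-1}u_k)\rightharpoonup f(w)$ in $L^{q'}$, so $w$ solves (1). By (B2), $w=V_\lambda$ for some $\lambda$. Adjoining the scale $\lambda\tau_k$ shows that $n+1$ is admissible, a contradiction.

So $\|\rho\|_q\to0$. As $R$ is bounded in $L^{q'}$, (3) gives
$$\|\rho\|^2\le\Gamma(u_k)\|\rho\|+\|R\|_{q'}\|\rho\|_q\to0.$$
Finally, (7) and (2) force $n=\nu$. ∎

## 5. Proof of Theorem 1

**(a)** *Every $u\in H$ has a $\Lambda$ with $e(u,\Lambda)\le2d(u)$.*

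This is clear if $d(u)>0$. If $d(u)=0$, then $u\ge0$, $\|u\|^2=\nu E$ by Lemma 3, and $\Gamma(u)=0$ by (4). By (B2), $u$ is then a bubble and $\nu=1$, so the infimum is attained.

**(b)** *There are $\delta_0,C>0$ such that $d(u)\le C\Gamma(u)$ for all $u\in H$ with $d(u)\le\delta_0$.*

Otherwise there are $u_k$ with $k\Gamma(u_k)<d(u_k)\le1/k$. Choose $\Lambda_k$ by (a). Along a subsequence, Lemma 4 gives
$$0<d(u_k)\le e(u_k,\Lambda_k')=o(d(u_k)),$$
which is absurd.

**(c) The estimates.** By Lemma 5 there is $c>0$ such that (2) and $\Gamma(u)\le c$ imply $d(u)\le\delta_0$, and then (b) applies. If (2) holds and $\Gamma(u)>c$, then
$$d(u)\le\|u\|+\nu\|V\|+1\le C\Gamma(u).$$
In both cases (a) provides $\Lambda$ with $\|\rho\|+Q\le C\Gamma(u)$. Since $\langle V_i,V_j\rangle\le CQ$ by Lemma 3, both estimates of the theorem follow.

**(d) Sharpness.** As in [CS], we break the symmetry. Fix a nonnegative $\psi\in C_c^\infty(\mathbb R^N)$ whose odd part $\psi_{\rm odd}$ is nonzero. For small $\kappa>0$, choose $\Lambda$ with $Q\le\kappa$ and put $u=\sigma+\kappa\psi$.

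Then $\|u\|^2=\nu E+O(\kappa)$, so (2) holds, and $\Gamma(u)=O(\kappa)$ by (4). Every sum of bubbles is even, so its distance from $u$ is at least $\kappa\|\psi_{\rm odd}\|$. Letting $\kappa\to0$ rules out every power in $(0,1)$. ∎

**The local theorem.** Let $u\in H$, of any sign, lie within $\delta$ of a sum of $\nu$ bubbles with $\min(\lambda_i/\lambda_j,\lambda_j/\lambda_i)\le\delta$ for $i\ne j$. Then $d(u)\le\delta+\delta^\gamma$. For small $\delta$, (a) and (b) give a sum of $\nu$ bubbles within $C\Gamma(u)$ of $u$, whose corresponding ratios are at most $(2\delta+2\delta^\gamma)^{1/\gamma}$. This is [CS, Theorem 1.3].

## Appendix. Proposition 2 for $N=1$

This appendix concerns a single bubble. We follow the strategy of [MN]. Step 1 is the method of moving planes in integral form [CLO]. Step 4 is a one-dimensional form of the monotonicity formula of [FLS], in the spirit of [AL].

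Here $0<t<2s<1$, $2\gamma=1-2s$ and $(p-1)\gamma=2s-t$. Constants may depend on the functions considered. Let $G(x)=c_s|x|^{-2\gamma}$ be the kernel of $(-\Delta)^{-s}$, and put $KF=G*(|x|^{-t}F)$. Then $K:L^{q'}\to H$ is the adjoint of the embedding $H\subset L^q$, so
$$\|K(w\phi)\|_q\le C\|K(w\phi)\|\le C\|w\|_{q/(p-1)}\|\phi\|_q.\tag{8}$$
Let $u\in H$ be a nonzero nonnegative solution of (1), so that $u=K(u^p)>0$.

**Step 1: $u$ is even and nonincreasing in $|x|$.**

For $\ell>0$ put $u_\ell(x)=u(2\ell-x)$, $S_\ell=\{x>\ell:u>u_\ell\}$ and $\omega=(u-u_\ell)1_{S_\ell}$. For a.e. $x>\ell$,
$$
\begin{aligned}
(u-u_\ell)(x)&=\int_\ell^\infty\big[G(x-y)-G(x+y-2\ell)\big]\Big[\frac{u(y)^p}{y^t}-\frac{u_\ell(y)^p}{|2\ell-y|^t}\Big]dy\\
&<pK(u^{p-1}\omega)(x),
\end{aligned}\tag{9}
$$
because the first bracket is positive and $|2\ell-y|<y$. By (8), $\|\omega\|_q\le C\|u1_{S_\ell}\|_q^{p-1}\|\omega\|_q$. So $S_\ell$ is null whenever $\|u1_{S_\ell}\|_q$ is small enough.

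The set of $\ell>0$ with $S_\ell$ null therefore contains all large $\ell$. It is closed in $(0,\infty)$, since $\ell\mapsto u_\ell$ is continuous in $L^1_{\rm loc}(dx)$. It is also open. Indeed, if $S_\ell$ is null, then (9) gives $u<u_\ell$ a.e. on $(\ell,\infty)$. So as $\ell'\to\ell$ we have $1_{S_{\ell'}}\to0$ locally in measure, and $\|u1_{S_{\ell'}}\|_q\to0$.

Hence every $S_\ell$ is null. Applying this also to $u(-x)$ gives $u(x)\le u(y)$ for a.e. pair with $|y|<|x|$, as claimed.

**Step 2: regularity.** *Let $W=\kappa|x|^{-t}u^{p-1}$ with $\kappa>0$. If $\phi\in H$ and $\phi=G*(W\phi)$, then $W\phi\in L^1(dx)$, $\phi$ is continuous, and $|\phi|\le C\min(1,|x|^{-2\gamma})$.*

By Step 1, $(|x|^\gamma u(x))^q\le C\int_{|x|/2<|y|<|x|}u^q\,dm$. So $|x|^{2s}W=\kappa(|x|^\gamma u)^{p-1}$ is bounded and tends to $0$ as $|x|\to0$ or $\infty$.

Fix $\beta\in(0,2\gamma)$, and let $Y$ be the space with norm $\||x|^\beta\psi\|_\infty$. Split the operator with kernel $G(x-y)W(y)$ as $A+B$, where $B$ carries the part of the kernel on $\{\delta<|y|<1/\delta,\ |x-y|>\eta\}$. Then $|B\phi|\le C(1+|x|)^{-2\gamma}$, so $B\phi\in Y\cap L^q$.

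If first $\delta$ and then $\eta$ are small, $A$ has norm at most $1/2$ on both $L^q$ and $Y$. For the part with $|y|\notin(\delta,1/\delta)$, use (8) and $G*|x|^{-2s-\beta}=C|x|^{-\beta}$. For the remaining part, use Young's inequality and $\int_{-\eta}^\eta G\to0$. Hence $\phi=\sum_{n\ge0}A^nB\phi\in Y$.

This applies to $u$ itself as well. So $|W\phi|\le C_a|x|^{-a}$ for every $a=t+p\beta\in(t,1+2s-t)$. Thus $W\phi\in L^1(dx)\cap L^r(dx)$ for some $r>1/(2s)$. Since $G\in L^\infty+L^{r'}(dx)$, the function $\phi$ is bounded and continuous. Splitting the convolution at $|x-y|=|x|/2$ and using $a=1$ gives $|\phi|\le C|x|^{-2\gamma}$.

Steps 1 and 2 prove (B1).

In Steps 3 and 4 we assume that
$$\phi=G*g\ \text{ is bounded and continuous},\qquad\phi(0)=0,\qquad g=W\phi\in L^1(dx),$$
where $W=|x|^{-t}w(|x|)$ and $w$ is positive, continuous and nonincreasing on $[0,\infty)$.

**Step 3: $|\phi|\le C|x|^t$, so $g$ is bounded.**

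If $|\phi|\le C|x|^\beta$ with $0\le\beta\le t$, then by scaling
$$|\phi(x)|\le C\int|G(x-y)-G(y)|\,|y|^{\beta-t}\,dy=C'|x|^{\beta+2s-t}.$$
The integral converges because $0<\beta+2s-t<1$. Start from $\beta=0$ and iterate until the exponent exceeds $t$. Since $\phi$ is bounded, the claim follows.

**Step 4: if $\phi$ is even, then $\phi=0$.**

We compute in two ways the limit as $h\downarrow0$ of
$$I_h=\frac1h\int_0^\infty g(x)\big(\phi(x+h)-\phi(x-h)\big)\,dx.$$
First, a change of variable, Step 3 and Fubini's theorem give
$$
\begin{aligned}
I_h+O(h^t)&=\int_0^\infty\frac{W(x)-W(x+h)}h\,\phi(x)\phi(x+h)\,dx\\
&=\int_0^\infty\Big(\frac1h\int_{(y-h)_+}^y\phi(x)\phi(x+h)\,dx\Big)\,d(-W)(y).
\end{aligned}
$$
The inner expression is bounded by $C\min(1,y^{2t})$. This is integrable against the positive measure $d(-W)$, since $W\le Cy^{-t}$. Hence $I_h\to\int_0^\infty\phi^2\,d(-W)$.

Second, insert $\phi(x)=\int_0^\infty(G(x-y)+G(x+y))g(y)\,dy$ into $I_h$. The term $G(x-y)$ contributes nothing, because $G(x-y+h)-G(x-y-h)$ is antisymmetric in $(x,y)$. Thus
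$$I_h=\int_0^\infty\frac{G(z+h)-G(z-h)}h\,J(z)\,dz,\qquad J(z)=\int_0^zg(x)g(z-x)\,dx.$$
Here $|J|\le C\min(z,1)$. The range $z<2h$ contributes $O(h^{2s})$, and for $z>2h$ the difference quotient is $O(z^{-1-2\gamma})$. Since $-G'(z)$ is a positive multiple of $\int_0^\infty\tau^{2\gamma}e^{-\tau z}\,d\tau$, dominated convergence gives, with some $c>0$,
$$I_h\to2\int_0^\infty G'J\,dz=-c\int_0^\infty\tau^{2\gamma}\Big(\int_0^\infty e^{-\tau x}g(x)\,dx\Big)^2d\tau\le0.$$
So $\int_0^\infty\phi^2\,d(-W)\le0$. As $W$ is strictly decreasing on $(0,\infty)$, we conclude that $\phi=0$.

**Step 5: proof of (B2).**

Choose $\lambda$ with $V_\lambda(0)=u(0)$. By Steps 1 and 2, Step 4 applies to $\phi=u-V_\lambda$ with $w=p\int_0^1(\theta u+(1-\theta)V_\lambda)^{p-1}\,d\theta$. Hence $u=V_\lambda$.

**Step 6: proof of (B3).**

The operator $M\psi=pK(V^{p-1}\psi)$ is self-adjoint and nonnegative on $H$, and it is compact by (W3). The linearized equation is $\phi=M\phi$.

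Let $D_\lambda=(V_\lambda-V)/(\lambda-1)$. Then $D_\lambda=K(w_\lambda D_\lambda)$, where $w_\lambda\to pV^{p-1}$ in $L^{q/(p-1)}$ as $\lambda\to1$. By (8), $D_\lambda=MD_\lambda+o(\|D_\lambda\|)$. So $D_\lambda/(1+\|D_\lambda\|)$ is precompact in $H$ along any sequence $\lambda\to1$.

Also $D_\lambda\to Z:=\gamma V+xV'$ in distributions. If $\|D_\lambda\|$ were unbounded as $\lambda\to1$, we would obtain a limit of norm one that vanishes as a distribution. Hence $D_\lambda\to Z$ in $H$, and $Z=MZ$.

The function $Z$ is even, and it is nonzero since $V$ is not a multiple of $|x|^{-\gamma}$. By Steps 2 and 4, an even solution of $\phi=M\phi$ is determined by $\phi(0)$. So it is a multiple of $Z$.

Since $M$ preserves parity, it remains to exclude an odd solution $\phi$. Let $W=p|x|^{-t}V^{p-1}$ and $F=|x|^{-t}V^p$. By Steps 2 and 3, $W\phi$ is bounded. Since $Z$ is continuous, $V$ is $C^1$ away from $0$, and $V'\in L^1(dx)$ by continuity and monotonicity of $V$.

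On odd functions, convolution with $G$ acts through the positive symmetric kernel $G_0(x,y)=G(x-y)-G(x+y)$ on $(0,\infty)$. Therefore, on $(0,\infty)$ and for $h>0$,
$$|\phi|\le G_0(W|\phi|),\qquad V(\cdot-h)-V(\cdot+h)=G_0\big(F(\cdot-h)-F(\cdot+h)\big).$$
Multiply the inequality by $F(x-h)-F(x+h)\ge0$ and integrate:
$$\int_0^\infty|\phi|\,\big(F(x-h)-F(x+h)\big)\,dx\le\int_0^\infty W|\phi|\,\big(V(x-h)-V(x+h)\big)\,dx.$$
Divide by $2h$ and let $h\downarrow0$, using Fatou's lemma on the left and $V'\in L^1(dx)$ on the right. We get
$$\int_0^\infty|\phi|\,\big(t\,x^{-t-1}V^p+W|V'|\big)\,dx\le\int_0^\infty|\phi|\,W|V'|\,dx<\infty.$$
Since $t>0$, this forces $\phi=0$. ∎
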